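# Long range energy transport to shallow acceptors in two-dimensional J-aggregates with thermal phonon scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exciton capture by acceptors is calculated for a two-dimensional aggregate whose line width comes from the ordinary, number-conserving exciton-phonon interaction. For weak coupling we obtain, with proven error bounds, the number of molecules harvested by one acceptor and the yield for randomly placed acceptors. The harvested area is set by the exciton lifetime, not by the line width. At low temperature the best acceptor has a binding energy of order $k_BT$ and reaches more than 96% of the unitarity limit.

## I. Introduction

The fluorescence of a J-aggregated cyanine monolayer is strongly quenched by one acceptor per $10^4$ host molecules [1]. This has been attributed to the capture of excitons by shallow, extended bound states [2]. Bartnik and Bednarz [3] asked whether that mechanism is compatible with the observed absorption width. They obtained the width from an interaction that annihilates the exciton. A weak acceptor then enhanced the absorption by about 50% in a chain and by an estimated 700% in a plane. The full two-dimensional calculation and the inclusion of the usual exciton-phonon coupling were left open.

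At nonzero temperature the usual coupling broadens the line without destroying the exciton [4]. Trapping is then harder to calculate, because the acceptor and the phonons both act on coherences. The sink model [5] omits this action of the acceptor. Exact treatments of a quantum absorber [6,7] omit the bath. The closest work is that of Skalkin, Unanyan and Fleischhauer [8], who studied one resonant sink in a finite plane lattice with infinite-temperature dephasing. They gave numerical results, upper bounds on the efficiency and the scale of the largest useful lattice. We know of no result that gives the capture rate of an extended aggregate with a controlled error when both effects are present.

Such a result is derived here for any nonzero temperature and any acceptor depth. Let $J$ be the resonant coupling, $\Gamma$ the phonon scattering scale and $\gamma\le\Gamma$ the inverse lifetime. We show that one acceptor harvests $N$ molecules, where

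$$\frac1{\gamma N}\simeq\frac1K+\frac{\ln(\Gamma/\gamma)}{4\pi D}. \tag{1}$$

The capture constant $K$ and the diffusion constant $D$ are explicit. The relative error vanishes as $\Gamma/J\to0$, uniformly in $\gamma$. We also prove the Stern–Volmer law for dilute random acceptors and determine which acceptors maximize $K$ at low temperature. A sum of two resistances, as in (1), is familiar from classical diffusion-controlled reactions [9]. Here it is derived from the quantum dynamics.

## II. Ideal excitons coupled to an acceptor

We take a periodic square lattice of $M$ sites, with $\hbar=1$. The one-exciton Hamiltonian $H$ has nearest-neighbour hopping $-J$ and dispersion

$$\Omega(k)=-2J(\cos k_1+\cos k_2).$$

The symbol $\int dk$ denotes the normalized average over the Brillouin zone. The thermal state is $F=e^{-\beta H}/Z$, with $0\le\beta<\infty$. Its eigenvalues $f$ are normalized by $\int f\,dk=1$.

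An acceptor at site $n$ adds $vP_n$ to $H$, where

$$P_n=|n\rangle\langle n|,\qquad v=-\Delta-i\kappa/2 .$$

Here $\Delta$ is its depth and $\kappa>0$ is the rate at which it keeps the excitation irreversibly.

For $M\to\infty$ the Green function $G(z)=\int dk\,(z-\Omega(k))^{-1}$ is a complete elliptic integral. We use three of its standard properties [10].

(a) The density of states $\sigma(E)=-\mathrm{Im}\,G(E+i0)/\pi$ is at least $1/(4\pi J)$ throughout the band.

(b) In the upper half plane, $|G'(z)|\le C/[J\,\mathrm{dist}(z,\{0,\pm4J\})]$.

(c) As $e\to0^+$, $4\pi J\,G(-4J+e+i0)=\ln(e/32J)-i\pi+o(1)$.

The acceptor multiplies the amplitude of a Bloch wave on its site by $1/(1-vG)$. Ideal thermal excitons of unit density are therefore absorbed at the rate

$$K=\kappa\int\frac{f(k)\,dk}{|1-vG(\Omega(k)+i0)|^2}=\int_{-4J}^{4J}\frac{dE}{2\pi}\,f(E)A(E), \tag{2}$$

where

$$A=\frac{4\,\mathrm{Im}(1/v)\,|\mathrm{Im}\,G|}{|1/v-G|^2}=1-\left|\frac{1/v-\bar G}{1/v-G}\right|^2 . \tag{3}$$

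Property (a) gives $K\le2J\sup A$. It also gives $A\le4\,\mathrm{Im}(1/v)/|\mathrm{Im}\,G|\le8J/|\Delta|$. Hence, at every temperature,

$$K\le 2J\,\min(1,\,8J/|\Delta|). \tag{4}$$

The value $2J$ is the two-dimensional unitarity limit $\hbar/m$, known from cold collisions [7]. Deep acceptors stay far below it.

To see which acceptors approach the limit, write

$$4\pi J/v=\ln(E_b/32J)+i\theta,\qquad E_b>0,\quad\theta>0 .$$

Every acceptor has this form. For $\theta\to0$ and $E_b\ll J$, $E_b$ is the energy by which it binds the exciton.

By (3), $\sqrt{1-A}$ is the pseudo-hyperbolic distance between $1/v$ and $\bar G$. By the triangle inequality, the remainder in (c) therefore changes $A$ by $o(1)$, uniformly in $v$. Put $e=t/\beta$ in (2). Dominated convergence gives, as $\beta J\to\infty$ and uniformly in $v$,

$$\frac K{2J}=\Phi(\beta E_b,\theta)+o(1),\qquad \Phi(b,\theta)=\int_0^\infty\frac{4\pi\theta\,e^{-t}\,dt}{\ln^2(t/b)+(\pi+\theta)^2}. \tag{5}$$

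The function $\Phi$ is less than 1. It tends to zero when $b$ or $\theta$ tends to $0$ or $\infty$, so its maximum is attained.

Under the weight $e^{-t}$, $\ln t$ has variance $\pi^2/6$. Choose $\ln b$ equal to the mean of $\ln t$, and $\theta=\pi\sqrt{7/6}$. Jensen's inequality then gives

$$\max\Phi\ \ge\ \frac2{1+\sqrt{7/6}}\ >\ 0.96 . \tag{6}$$

The optimal acceptors have $\beta E_b$ and $\theta$ of order one. They are shallow, with $E_b\sim k_BT$, $\Delta\simeq4\pi J/\ln(\beta J)$ and $\kappa\sim J/\ln^2(\beta J)$.

Suppose now that the whole line width $\gamma$ comes from exciton destruction, as in [3]. For light at the line centre, the ratio of the power taken by the acceptor to that taken by one host molecule is

$$\frac{\kappa/\gamma}{|1-vG(-4J+i\gamma/2)|^2}\le\frac1{2\gamma|\mathrm{Im}\,G|}\le\frac{2\pi J}{\gamma\arctan(16J/\gamma)}\simeq\frac{4J}\gamma . \tag{7}$$

The first step maximizes over $v$, and the second uses (a). For the width 0.026 eV quoted in [3] and an illustrative $J=0.1$ eV, the bound is below 16. To reach $10^4$, most of the width must come from scattering that conserves excitons.

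## III. Thermal phonon scattering

Let each molecule be coupled, through $P_n$, to its own bath of phonons. For weak coupling we use the Lindblad equation of [11], with jump operators

$$L_n=\sum_{k,p}g\big(\Omega(k)-\Omega(p)\big)\,|k\rangle\langle k|P_n|p\rangle\langle p| .$$

We assume that $g$ is Lipschitz and strictly positive on $[-8J,8J]$, and that $g(\omega)^2=e^{-\beta\omega}g(-\omega)^2$. An Ohmic bath with a Drude cutoff qualifies. The choice $g=1$, $\beta=0$ is the Haken–Strobl model [12].

The density matrix obeys

$$\dot\rho=-\mathcal B\rho-\sum_{n\ \rm acceptor}\mathcal V_n\rho,\qquad \mathcal B=\mathcal A-\Gamma\mathcal J, \tag{8}$$

with

$$\mathcal AX=i[H,X]+\tfrac12\{a,X\},\qquad \mathcal JX=\sum_nL_nXL_n^\dagger,\qquad \mathcal V_nX=i(vP_nX-\bar vXP_n).$$

The operator $a$ is diagonal in momentum:

$$a(k)=\gamma+\Gamma\nu(k),\qquad \nu(k)=\int dp\;g\big(\Omega(p)-\Omega(k)\big)^2 .$$

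The absorption line has width $a(0)$, whereas excitons are lost only at the rate $\gamma$. Detailed balance gives $\mathcal BF=\gamma F$. We have omitted the Lamb shift and used the host jump operators also near the acceptors. Equation (8) defines the model, and no further uncontrolled approximation is made.

Until Sec. VI we set $J=1$. We take $0<\gamma\le\Gamma$ with $\Gamma$ small, and write

$$\ell=\ln(1/\Gamma),\qquad \epsilon=\Gamma^{1/2}\ell^5 .$$

Constants in $C$, $O(\cdot)$ and $\asymp$ depend only on $g$, $\beta$ and $v$. The lattice is taken so large, depending on $\gamma$ and $\Gamma$, that momentum sums can be replaced by integrals in the estimates.

We need to invert $\mathcal B$. Translation invariance splits it into blocks [13]. For an operator $X$, put $X_q(k)=M\langle k+q|X|k\rangle$. Then $\|X\|_{HS}^2=\iint|X_q(k)|^2dk\,dq$, and the vector $X|0\rangle$ has Fourier transform $\int dq\,X_q(k-q)$. From (8),

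$$(\mathcal BX)_q(k)=\Lambda(k)X_q(k)-\Gamma\int dp\;g_q(k,p)X_q(p), \tag{9}$$

where

$$\Lambda=\bar a+i\delta,\qquad \bar a=\tfrac12[a(k)+a(k+q)],\qquad \delta=\Omega(k+q)-\Omega(k),$$

$$g_q(k,p)=g\big(\Omega(k)-\Omega(p)\big)\,g\big(\Omega(k+q)-\Omega(p+q)\big).$$

We first bound the small denominators. For small $x$, the sets $\{k:|\Omega-E|\le x\}$ and $\{k:|\delta|\le x|q|\}$ have measure at most $Cx\ln(1/x)$. To see this, note that $\delta=4\sum_i\sin(q_i/2)\sin(k_i+q_i/2)$. Up to lattice symmetries, shifts and factors of order one, both $\Omega$ and $\delta/|q|$ thus have the form $\sin k_1+r\sin k_2$ with $|r|\le1$.

For $|r|\ge1/2$ the characteristic function is the Bessel product $J_0(t)J_0(rt)=O(1/|t|)$. Esseen's inequality [14] bounds the probability of an interval of length $x$ by $Cx\int_{|t|\le1/x}|J_0(t)J_0(rt)|\,dt$, which gives the claim. The case $|r|<1/2$ arises only for $\delta$. There $|\cos k_1|$ is bounded below near the zero set, so the measure is $O(x)$.

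Summation over dyadic shells now gives

$$\int\frac{dk}{\Gamma+|E-\Omega|}\le C\ell^2,\qquad \int\frac{\Gamma\,dk}{(\Gamma+|E-\Omega|)^2}\le C\ell, \tag{10}$$

$$\int\frac{dk}{|\Lambda|}\le\frac{C\ell^2}{|q|},\qquad \int\frac{dk}{|\Lambda|^2}\le\frac{C\ell}{\Gamma|q|}\qquad(|q|\ge\Gamma). \tag{11}$$

Next we solve $\mathcal B\Psi=m$ at fixed $q$. Define

$$W=\sqrt{f(k)f(k+q)},\qquad \tilde\nu(k)=\int dp\;g_q(p,k),\qquad \xi=\Gamma\tilde\nu/\Lambda,\qquad Z_q=\int W\tilde\nu\,dk .$$

Let $\langle\cdot\rangle$ be the average with weight $W\tilde\nu/Z_q$. For functions of $k$, $\|\cdot\|$ is the corresponding $L^2$ norm, which is equivalent to the unweighted one.

Detailed balance gives $g_q(k,p)W(p)=g_q(p,k)W(k)$. Hence

$$\mathcal My(k)=\frac1{\tilde\nu(k)}\int dp\;g_q(p,k)\,y(p)$$

is a self-adjoint Markov operator. Its kernel lies between two positive constants. It therefore contracts functions of zero mean by a fixed factor $\mu<1$, and $\|\mathcal My\|_\infty\le C\|y\|$.

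The substitution $\Psi_q=W\xi y/\Gamma$ turns (9) into

$$y=u+\mathcal M(\xi y),\qquad u=m_q/(W\tilde\nu). \tag{12}$$

The solution is governed by the number

$$d(q)=\langle1-\mathrm{Re}\,\xi\rangle=\left\langle\frac{\bar a(\bar a-\Gamma\tilde\nu)+\delta^2}{\bar a^2+\delta^2}\right\rangle . \tag{13}$$

The difference $\bar a-\Gamma\tilde\nu-\gamma$ is $\Gamma/2$ times the integrated squared difference of the two factors in $g_q$. It lies between $0$ and $C\Gamma q^2$. It follows that

$$|\xi|^2\le\mathrm{Re}\,\xi\le1,\qquad \|1-\xi\|^2\le d,\qquad d\asymp\gamma/\Gamma+\min(1,q^2/\Gamma^2). \tag{14}$$

For the last relation we used that $|\delta|\asymp|q|$ on at least half of the zone.

The reflection $p\to-p-q$ exchanges $\Omega(p)$ and $\Omega(p+q)$. It preserves $W$, $\tilde\nu$ and $\bar a$, and reverses $\mathrm{Im}\,\xi=-\Gamma\tilde\nu\delta/|\Lambda|^2$. It changes $g_q(p,k)$ by at most $C|\delta(p)|$. Consequently $\langle\mathrm{Im}\,\xi\rangle=0$ and $|\mathcal M\,\mathrm{Im}\,\xi|\le C\Gamma\langle\delta^2/|\Lambda|^2\rangle\le Cd$. Thus

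$$\langle1-\xi\rangle=d,\qquad \|\mathcal M(1-\xi)\|_\infty\le Cd. \tag{15}$$

Separating the mean of $\xi y$ and using $\|\xi\|^2\le1-d$, we find

$$\|\mathcal M(\xi y)\|^2\le\mu^2\|\xi y\|^2+(1-\mu^2)|\langle\xi y\rangle|^2\le[1-(1-\mu^2)d]\,\|y\|^2 .$$

Equation (12) therefore implies $\|y\|\le C\|u\|/d$. Write $y=h+y_\perp$ with $h=\langle y\rangle$. Then (12) reads

$$y_\perp=u+\mathcal M(\xi y_\perp)-h\,\mathcal M(1-\xi).$$

Projecting on functions of zero mean and using (15) gives $\|y_\perp\|\le C\|u\|$. The same equation then gives $\|y_\perp\|_\infty\le C\|u\|_\infty$. Its mean gives

$$hd=\langle u\rangle-\langle(1-\xi)y_\perp\rangle=\langle u\rangle+O(\sqrt d\,\|u\|).$$

We have obtained, uniformly in $k$ and $q$,

$$\Psi_q(k)=\frac{W\xi}\Gamma\left[\frac{\int m_q\,dk}{Z_q\,d}+O\!\left(\frac{\|m_q\|_\infty}{\sqrt d}\right)\right]. \tag{16}$$

For $|q|\le\Gamma$ the denominator is the diffusion pole. In this range $\Gamma\tilde\nu/\bar a$ and $\bar a^2/|\Lambda|^2$ are both $1+O(d)$, so (13) gives

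$$\Gamma Z_qd=[1+O(d)]\int W\,[\gamma+O(\Gamma q^2)+\delta^2/\bar a]\,dk .$$

Expanding in $q$ and using the square symmetry, we get

$$\Gamma Z_qd=(\gamma+Dq^2)[1+O(d+\Gamma)],\qquad D=\frac{4J^2}\Gamma\int dk\,\frac{f(k)\sin^2k_1}{\nu(k)} . \tag{17}$$

At $q=0$ the error is only $O(d)$. For Haken–Strobl noise, $D$ takes the familiar value $2J^2/\Gamma$.

## IV. One acceptor in the phonon bath

For any set of acceptors, an exciton prepared in the state $\rho$ is captured with probability $\mathrm{Tr}(Q\rho)$, where $0\le Q\le1$. Let a star denote the adjoint with respect to $\mathrm{Tr}(XY)$. Integrating (8) over time and using $\mathcal V_n^*1=\kappa P_n$, we find

$$\mathcal B^*Q=\sum_nS^{(n)},\qquad S^{(n)}=\mathcal V_n^*(1-Q)=iv(1-Q)P_n+\text{h.c.}$$

Sums over $n$ in this section run over the acceptors. Put $j_n=\mathrm{Tr}(FS^{(n)})$. Since $\mathcal BF=\gamma F$,

$$\gamma\,\mathrm{Tr}(FQ)=\sum_nj_n . \tag{18}$$

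For a single acceptor we define $N=\mathrm{Tr}(FQ)$. This is the capture probability of the thermal wave packet $F^{1/2}|n\rangle$, summed over all its starting sites.

We do not need to calculate $Q$. It is enough that $\|1-Q\|\le1$, so that every Hermitian $X$ satisfies

$$|\mathrm{Tr}(XS^{(n)})|\le2|v|\,\big\|X|n\rangle\big\| . \tag{19}$$

Place an acceptor at the origin. Consider the auxiliary problem in which every scattered exciton is replaced by one from the undisturbed thermal gas:

$$(\mathcal A+\mathcal V_0)\rho_c=aF .$$

Define

$$U=\mathcal V_0\rho_c,\qquad K_c=\mathrm{Tr}\,U,\qquad \tau=F-\rho_c,\qquad \Psi=\mathcal B^{-1}\Gamma\mathcal J\tau,\qquad \Xi=\tau+\Psi .$$

Then $\mathcal A\tau=U$, $\mathcal B\Xi=U$ and $\mathcal V_0F=U+\mathcal V_0\tau$. Therefore

$$j_0=\mathrm{Tr}[(1-Q)\mathcal V_0F]=K_c-\mathrm{Tr}(Q\,\mathcal B\Xi)+\mathrm{Tr}(\tau S^{(0)}).$$

Moving $\mathcal B$ onto $Q$ gives the exact relation

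$$j_0=K_c-\mathrm{Tr}(\Psi S^{(0)})-\sum_{n\ne0}\mathrm{Tr}(\Xi S^{(n)}). \tag{20}$$

The auxiliary problem is solvable because the acceptor potential is separable. Put

$$r(k)=\frac1{E-\Omega(k)+ia(k)/2},\qquad G_\Gamma(E)=\int r\,dk,\qquad \varphi(E)=\int af|r|^2dk .$$

We have $\rho_c=\int\frac{dE}{2\pi}\,\mathcal G\,aF\,\mathcal G^\dagger$, with $\mathcal G=(E-H-vP_0+ia/2)^{-1}$. The Fourier transform of $\rho_c|0\rangle$ is thus

$$\int\frac{dE}{2\pi}\;\frac1{\overline{1-vG_\Gamma}}\left[a(k)f(k)|r(k)|^2+\frac{v\,r(k)\,\varphi(E)}{1-vG_\Gamma}\right]. \tag{21}$$

Since $\mathrm{Im}\,G_\Gamma<0$, we have $|1-vG_\Gamma|\ge\kappa/(2|v|)$. Also $\int\varphi\,dE=2\pi$, and $\varphi\le C\ell$ by (10). Treating $|E-\Omega(k)|\le1$ and its complement separately shows that (21) is $O(\ell^2)$. Moreover $\|\rho_c\|\le\max(af)/\min a\le C$.

Now $U=|s\rangle\langle0|+|0\rangle\langle s|$ with $s=-i\bar v\rho_c|0\rangle$. Hence, for every $q$,

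$$\|U_q\|\le C,\qquad \|U_q\|_\infty\le C\ell^2,\qquad \int U_q\,dk=K_c . \tag{22}$$

The same representation gives

$$K_c=\kappa\int dk\,f(k)\int\frac{dE}{2\pi}\,\frac{a(k)|r(k)|^2}{|1-vG_\Gamma(E)|^2},$$

which we compare with (2). The weight in the inner integral is a normalized Lorentzian. The function $|1-vG|^{-2}$ is bounded and Lipschitz for $\mathrm{Im}\,G\le0$. The width $a$ is a function of energy with Lipschitz constant $C\Gamma$, and we continue it as a constant beyond each band edge. By (10),

$$|G_\Gamma(E)-G(E+ia(E)/2)|\le C\Gamma\ell^2 .$$

Discard those $k$ for which $\Omega(k)$ is within $2\sqrt\Gamma$ of $0$ or $\pm4$, and those $E$ for which $|E-\Omega(k)|>\sqrt\Gamma$. This costs $O(\sqrt\Gamma\,\ell)$. For the rest, property (b) gives

$$|G(E+ia/2)-G(\Omega(k)+i0)|\le C(|E-\Omega(k)|+\Gamma)/\sqrt\Gamma ,$$

whose Lorentzian integral is again $O(\sqrt\Gamma\,\ell)$. Thus

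$$K_c=K+O(\epsilon). \tag{23}$$

It remains to find $\Psi|0\rangle$. We apply (16) to $m=\Gamma\mathcal J\tau$, for which $m_q(k)=\Gamma\int dp\,g_q(k,p)U_q(p)/\Lambda(p)$. Equations (11), (14) and (22) give

$$\|m_q\|_\infty\le C\min(1,\Gamma\ell^4/|q|),\qquad \int m_q\,dk=\int\xi U_q\,dk=K_c+O(\sqrt d).$$

For $|q|\le\Gamma$ we have $W\xi=f(k+q)+O(\sqrt d)$ pointwise. Hence

$$\Psi_q(k)=\frac{K_c\,f(k+q)}{\Gamma Z_qd}+O\!\left(\frac1{\Gamma\sqrt d}\right)\qquad(|q|\le\Gamma). \tag{24}$$

For $|q|>\Gamma$ we have $d\asymp1$, so $|\Psi_q|\le C\|m_q\|_\infty/|\Lambda|$. By (11),

$$\|\Psi_q\|\le C\,\Gamma^{1/2}\ell^{9/2}|q|^{-3/2}\qquad(|q|>\Gamma). \tag{25}$$

Here the dimension enters. The error in (24) is $O(1/|q|)$, and its integral over $|q|\le\Gamma$ is $O(\Gamma)$. The singularity in (25) is integrable in the plane. Therefore

$$\big\|(\Psi-K_cRF)|0\rangle\big\|\le C\epsilon,\qquad R=\int_{|q|\le\Gamma}\frac{dq}{\Gamma Z_qd}. \tag{26}$$

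From (17) and $D\asymp1/\Gamma$,

$$R=\frac{\ln(\Gamma/\gamma)}{4\pi D}\,[1+O(\Gamma)]+O(\Gamma). \tag{27}$$

By (19) and (26), $\mathrm{Tr}(\Psi S^{(0)})=K_cRj_0+O(\epsilon)$. For a single acceptor, (20) thus becomes $j_0(1+K_cR)=K_c+O(\epsilon)$. Using (18), (23) and (27), we arrive at

$$\boxed{\;N=\frac{1+O(\epsilon)}{\gamma}\left[\frac1K+\frac{\ln(\Gamma/\gamma)}{4\pi D}\right]^{-1}}\qquad\text{for all }0<\gamma\le\Gamma, \tag{28}$$

with $K$ given by (2) and $D$ by (17).

## V. Randomly placed acceptors

Now let each site be an acceptor independently with probability $c\le\Gamma^2$, and let $\chi_n\in\{0,1\}$ record whether it is. The mean yield is $\eta=\mathbb E\,\mathrm{Tr}(FQ)/M$. Write $\mathbb E_0$ for the average conditioned on $\chi_0=1$, and $\bar j=\mathbb E_0j_0$. By (18), $\gamma\eta=c\bar j$.

In the spirit of Foldy [15], we replace the other acceptors by their mean field. The error of this step can be bounded. Translating each term of the last sum in (20) by $-n$ gives

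$$\mathbb E_0\sum_{n\ne0}\chi_n\mathrm{Tr}(\Xi S^{(n)})=\mathbb E_0\mathrm{Tr}(XS^{(0)}),\qquad X=\sum_{n\ne0}\chi_n\Xi^{(n)},$$

where $\Xi^{(n)}$ is the translate of $\Xi$ to site $n$.

The operator $S^{(0)}$ depends on all the acceptors, but (19) holds for every configuration. The vector $X|0\rangle$ is a sum of independent terms. Its variance is at most $c\sum_n\|\Xi^{(n)}|0\rangle\|^2=c\|\Xi\|_{HS}^2$.

Since $\tau_q=U_q/\Lambda$, Eqs. (11) and (22) give $\|\tau\|_{HS}^2\le C\ell^5/\Gamma$. The blocks (24) contribute at most $C\int dq\,(\gamma+q^2/\Gamma)^{-2}\le C\Gamma/\gamma$ to $\|\Psi\|_{HS}^2$. The blocks (25) contribute at most $C\ell^9$. Hence

$$\|\Xi\|_{HS}^2\le C(\Gamma/\gamma+\ell^5/\Gamma).$$

The mean of $X|0\rangle$ is $c\sum_n\Xi^{(n)}|0\rangle-c\,\Xi|0\rangle$. The Fourier transform of the full sum is the $q=0$ block of $\Xi$. By (17), (22) and (24), this block equals $K_cf/\gamma$ up to $O((\gamma\Gamma)^{-1/2})$ in norm. Collecting these bounds and using $c\le\Gamma^2$,

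$$\mathbb E_0\Big\|\Big(X-\frac{cK_c}\gamma F\Big)|0\rangle\Big\|\le2\sqrt c\,\|\Xi\|_{HS}+\frac{Cc}{\sqrt{\gamma\Gamma}}\le C\Big(\epsilon+\sqrt{c\Gamma/\gamma}\Big).$$

The average of (20) is therefore

$$\bar j\,(1+K_cR+cK_c/\gamma)=K_c+O\big(\epsilon+\sqrt{c\Gamma/\gamma}\big).$$

Comparison with (28) gives the Stern–Volmer law

$$\boxed{\;\eta=\frac{cN}{1+cN}\Big[1+O\big(\epsilon+\sqrt{c\Gamma/\gamma}\big)\Big]}. \tag{29}$$

This covers strong quenching. At any fixed value of $cN$, the condition $c\le\Gamma^2$ holds and the error vanishes as $\Gamma\to0$, provided that $\gamma\le\Gamma^3$ and $\Gamma^2\ln(\Gamma/\gamma)\to0$. Either term in (28) may dominate in this range.

Light creates excitons with $k=0$, so we also need the yield $\eta(k)=\mathbb E\langle k|Q|k\rangle$ of a single Bloch state. The diagonal part of the equation for $Q$ is

$$\gamma\eta(k)+\Gamma\nu(k)\,[\eta-\mathcal M\eta](k)=\mathbb E\sum_n\chi_n\langle k|S^{(n)}|k\rangle ,$$

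with $\mathcal M$ taken at $q=0$. The right side is bounded by $2|v|\,\mathbb E\|\sum_n\chi_nP_n|k\rangle\|\le2|v|\sqrt c$. Evaluating the equation at the maximum of $\eta(k)$ shows that $\gamma\eta(k)$ obeys the same bound.

Thus $\eta-\mathcal M\eta=O(\sqrt c/\Gamma)$. The kernel of $\mathcal M$ is bounded below, so $\mathcal M$ contracts the oscillation of a function by a fixed factor. It follows that

$$\eta(k)=\eta+O(\sqrt c/\Gamma)\qquad\text{for every }k .$$

For $c\ll\Gamma^2$, optically created excitons therefore have the yield (29) as well, up to a vanishing additive error.

## VI. Conclusions and outlook

Capture by shallow acceptors survives the ordinary exciton-phonon interaction. If $\Gamma/J\to0$ with $(\Gamma/J)\ln(\Gamma/\gamma)\to0$, then $\gamma N\to K$, even when the line width is many times $\gamma$. The constant $K$ never exceeds $2J$. At low temperature it exceeds $1.92J$ for suitable acceptors with binding energy of order $k_BT$. At equal line width, this improves on the bound (7) for exciton-destroying damping by a factor of order $\Gamma/\gamma$.

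Phonon scattering costs only a logarithm because the aggregate is two dimensional. In a chain the integral corresponding to (26) grows as $(D\gamma)^{-1/2}$, which is the usual diffusion-length limitation.

For illustration, $J=0.1$ eV and a lifetime of 100 ps give $2J/\gamma\approx3\times10^4$, the order of magnitude seen in [1]. This comparison is only indicative. The limit $\Gamma\to0$ was taken at fixed temperature and fixed acceptor, the constants in the error terms were not evaluated, and $\Gamma/J$ is only moderately small in real monolayers. Static disorder, the long range tail of the dipole coupling and a microscopic model for $\kappa$ remain to be included.
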